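\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\mt}{\widetilde M}
\newcommand{\ft}{\tilde f}
\newcommand{\cW}{\mathcal W}
\newcommand{\wcs}{\widetilde{\mathcal W}^{cs}}
\newcommand{\wcu}{\widetilde{\mathcal W}^{cu}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\title[Partial hyperbolicity in Seifert and hyperbolic manifolds]{Partially hyperbolic diffeomorphisms homotopic to the identity in Seifert and hyperbolic manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

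\begin{document}

\begin{abstract}
We give a short proof of two theorems of Barthelm\'e, Fenley, Frankel and Potrie. On a closed Seifert fibered $3$-manifold, a partially hyperbolic diffeomorphism homotopic to the identity is dynamically coherent and has an iterate that is a discretized Anosov flow. On a closed hyperbolic $3$-manifold, the only other possibility is an incoherent double translation. The proof rests on a contraction estimate in a planar strip, an Euler characteristic count, and the endpoints of orbits at infinity. It includes the dynamically coherent case, and uses no uniformization of leaves, periodic center leaves, or pseudo-Anosov flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a closed $3$-manifold $M$. One calls $f$ \emph{partially hyperbolic} when there are continuous $Df$-invariant line fields with $TM=E^s\oplus E^c\oplus E^u$, and an $n>0$, such that at every point
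\[
\|Df^n|_{E^s}\|<\min\{1,\|Df^n|_{E^c}\|\},\qquad \max\{1,\|Df^n|_{E^c}\|\}<\|Df^n|_{E^u}\|.
\]
It is \emph{dynamically coherent} when $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to $f$-invariant foliations. The basic examples homotopic to the identity are the \emph{discretized Anosov flows}. These are the partially hyperbolic maps $x\mapsto\Phi_{\tau(x)}(x)$, with $\Phi$ a topological Anosov flow and $\tau$ continuous and positive.

Barthelm\'e, Fenley, Frankel and Potrie showed in \cite{I} that, up to iterates, there are no other dynamically coherent examples homotopic to the identity on Seifert fibered or hyperbolic manifolds. Building on this, they removed the assumption of coherence in \cite{II}, with the following results.

\begin{thmintro}[\cite{II}]\label{A}
Every partially hyperbolic diffeomorphism homotopic to the identity on a closed Seifert fibered $3$-manifold is dynamically coherent and has an iterate which is a discretized Anosov flow.
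\end{thmintro}

\begin{thmintro}[\cite{II}]\label{B}
Every partially hyperbolic diffeomorphism $f$ of a closed hyperbolic $3$-manifold satisfies one of the following.
\begin{enumerate}[label=\rm(\roman*)]
\item It is dynamically coherent and has an iterate which is a discretized Anosov flow.
\item It is not dynamically coherent. A lift of an iterate to a finite cover preserves $\R$-covered, uniform center stable and center unstable branching foliations, and a further lift to the universal cover translates both leaf spaces nontrivially.
\end{enumerate}
\end{thmintro}

The purpose of this article is to give a much shorter proof of both statements. No result of \cite{I} or \cite{II} is assumed.

\section{Outline and discussion}

Both theorems reduce to the following setting, which is in force except where we carry out the reduction.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\textbf{Convention:} $M$ is a closed hyperbolic $3$-manifold, or an orientable circle bundle over a closed orientable surface of genus at least $2$. The partially hyperbolic diffeomorphism $f\colon M\to M$ is homotopic to the identity and preserves orientations of $E^s$, $E^c$ and $E^u$.
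\end{minipage}}
\medskip

Let $\pi\colon\mt\to M$ be the universal cover. As in \cite{I,II}, a lift $\ft$ is \emph{good} if it commutes with all deck transformations. It then moves points a bounded distance. Lifting a homotopy to the identity produces a good lift. It permutes the leaves of the lifted branching foliations $\wcs$ and $\wcu$ of Burago and Ivanov. Everything we prove about $f$ applies to its positive iterates and, exchanging $s$ and $u$, to $f^{-1}$.

\subsection{The action on leaves}
In \S\ref{s.lifts} we prove, for each of the two branching foliations:
\begin{itemize}
\item[$(\star)$] Either $\ft$ fixes every leaf, or the branching foliation is $\R$-covered and uniform and $\ft$ translates its leaf space.
\end{itemize}
The point is to exclude a gap between fixed leaves. A gap would contain a trapping region in which $\ft$ has no periodic points. This forces an Euler characteristic to vanish, and the region is then too small to contain an expanding curve.

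\subsection{Dynamics in fixed leaves}
The main estimate is in \S\ref{s.strip}:
\begin{itemize}
\item[$(\star\star)$] If $\ft$ fixes every center stable leaf and moves every stable leaf a definite distance off itself, then any two points of a center stable leaf stay boundedly close in the future.
\end{itemize}
Suppose that $\ft$ fixes the leaves of both foliations. In \S\ref{s.double} we apply the estimate to $\ft$ and $\ft^{-1}$. It shows that leaves do not merge, that center leaves are fixed, and that the foliations descend from finite covers.

\subsection{Translations}
A translation gives a height function that increases linearly along orbits. In a hyperbolic space the orbits are then quasigeodesics, and their forward and backward endpoints form two disjoint, dense, connected sets (\S\ref{s.ends}). A circle contains no such sets, which leads to Theorem \ref{A} in \S\ref{s.A}. In \S\ref{s.B} we use the same sets in the sphere to prove Theorem \ref{B}.

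\subsection{Remarks and references}
The division into cases by $(\star)$ is that of \cite{I,II}. Lemma \ref{l.half} and Proposition \ref{p.good} are versions of elementary results found there, and the rotation number argument in \S\ref{s.A} corresponds to \cite[\S7]{I}. We include proofs. The differences are as follows.
\begin{enumerate}
\item Proposition \ref{p.all} replaces \cite[\S6]{II}. We never need minimality, or to exclude fixed points from a minimal sublamination.
\item Proposition \ref{p.strip} and its consequences replace \cite[\S\S5, 7]{II}. Its closest antecedent is the coarse contraction of periodic bands in \cite[Lemma 4.15]{I}. Our estimate needs neither periodicity nor Gromov hyperbolicity. This removes Candel's theorem, annular leaves, the graph transform and the center leaf space from the argument.
\item Section \ref{s.B} replaces \cite[\S\S10--12]{II} and \cite[\S\S8--9]{I}, which depend on the regulating pseudo-Anosov flows of Thurston, Calegari and Fenley. The final contradiction in Proposition \ref{p.true} is modeled on the one in \cite{I}.
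\end{enumerate}
The articles \cite{I,II} contain further results, on minimality and on the structure of double translations, which we do not recover.

Comparing length with volume is an idea of Brin, Burago and Ivanov \cite{BBI}. Lemma \ref{l.unique} is close to uniqueness arguments in \cite[\S7]{II} and \cite{Mar}. Endpoint maps were studied for quasigeodesic flows in \cite{Fen95,Cal}, and for homeomorphisms by Gomes, Martinchich and Potrie \cite{GMP}. Our two sets of endpoints form a \emph{zipper} in the sense of Calegari and Loukidou \cite{CL}, from whom we take the observation that such sets are tree-like.

We know of no other proof of Theorems \ref{A} and \ref{B}. The finer classification in hyperbolic manifolds by Fenley and Potrie \cite{FP1} relies on \cite{I,II}. Their preprint \cite{FP2} is independent of those articles. It shows, through a study of transverse foliations, that chain transitive examples are collapsed Anosov flows, and it announces an extension without transitivity. That conclusion covers more manifolds, but does not include dynamical coherence.

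\section{Branching foliations and the order on leaves}\label{s.branching}

\subsection{Background}
A \emph{branching foliation} is a family of complete immersed $C^1$ surfaces which covers the manifold, is closed under pointed limits, and has no topological crossings or self-crossings. Distinct leaves may merge.

\begin{theorem}[Burago--Ivanov \cite{BI}]
There are $f$-invariant branching foliations tangent to $E^{cs}$ and $E^{cu}$. For each of them and arbitrarily small $\epsilon>0$, there is a true foliation $\cW_\epsilon$ at angle less than $\epsilon$ from it, and a map $\epsilon$-close to the identity that takes each leaf of $\cW_\epsilon$ onto a leaf of the branching foliation by a local diffeomorphism. Every leaf arises in this way.
\end{theorem}

Fix branching foliations with these properties; if $f$ is dynamically coherent, its invariant foliations are an admissible choice. A compact leaf would be a torus, and would force $M$ to be a torus bundle \cite{HHU1,HHU2}. Hence $\cW_\epsilon$ has no compact leaves and is taut.

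From now on, all leaves are taken in $\mt\cong\R^3$. We write $d_L$ for the path metric of a leaf $L$, and $\ell$ for length. A \emph{center leaf} is a component of the intersection of a leaf of $\wcs$ with a leaf of $\wcu$. The following consequences of \cite{BI} and Novikov's theorem are standard (see \cite{HP} and \cite[\S2]{HPS}). We state them for $\wcs$.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Each leaf $L$ is a properly embedded plane, saturated by stable leaves. Its complementary regions $L^\ominus$ and $L^\oplus$ are labeled so that oriented unstable leaves cross from the first to the second. An unstable leaf meets $L$ at most once. No leaf of $\wcs$ meets both $L^\ominus$ and $L^\oplus$.
\item\label{B2} If $x_n\in L_n$ and $x_n\to x$, a subsequence of $L_n$ converges on compact sets to a leaf through $x$. Around each point there is a box of uniform size, which each leaf passing near the point crosses in a single disk, its \emph{plaque}.
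\item\label{B3} Stable, unstable and center leaves are properly embedded lines. For each $R$ there is $P(R)$ such that the part of any such leaf in any ball of radius $R$ has length at most $P(R)$.
\end{enumerate}

The bound in \ref{B3} holds because a stable or unstable leaf cannot cross a transverse plaque twice, and two transverse plaques meet in a single arc. A center leaf is not a circle, since it is transverse to the stable foliation of a plane.

For circle bundles we use the same earlier input as \cite{I,II}.

\begin{theorem}[Hammerlindl--Potrie--Shannon {\cite[Theorems B and 3.1]{HPS}}]\label{t.HPS}
Under the Convention, suppose that $M$ is a circle bundle, and let $z\in\pi_1(M)$ be the central element represented by a fiber. Then the Euler number of $M$ is nonzero, and $z$ fixes no leaf of $\wcs$ or $\wcu$.
\end{theorem}

\subsection{Comparing leaves}
Write $L\le L'$ if $L^\ominus\subset L'^\ominus$, or equivalently if $L^\ominus\cap L'^\oplus=\emptyset$. For any two leaves, $L'$ misses one complementary region of $L$, which therefore lies in a complementary region of $L'$. So one of the four intersections of regions is empty, and
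\begin{equation}\label{e.comp}
L,L'\text{ are comparable}\iff L^\oplus\cap L'^\oplus\neq\emptyset\ \text{ and }\ L^\ominus\cap L'^\ominus\neq\emptyset .
\end{equation}
In particular, leaves through nearby points are comparable. Note also that if $L<L'$, then $L'$ meets $L^\oplus$ and $L$ meets $L'^\ominus$.

\begin{lemma}\label{l.sup}
A nonempty totally ordered family of leaves, all meeting a compact set $Y$, has a minimal upper bound which meets $Y$ and is a limit of leaves of the family. The same holds for lower bounds.
\end{lemma}

\begin{proof}
Choose a nondecreasing sequence $L_n$ in the family whose negative regions have the same union as those of the whole family. After passing to a subsequence, it converges to a leaf $L$ meeting $Y$. For large $n$, the leaf $L$ is comparable with $L_n$ and lies in $\overline{L_n^\oplus}$, so $L_n\le L$. Thus $L$ is an upper bound. If $L'<L$, then $L$ meets $L'^\oplus$. So does some $L_n$, and $L'$ is not an upper bound.
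\end{proof}

The \emph{leaf space} is the set of leaves, with the topology generated by the open intervals of leaves that meet an open transversal. The branching foliation is \emph{$\R$-covered} if this space is a line, and \emph{uniform} if any two leaves are at finite Hausdorff distance.

If all leaves are comparable, the branching foliation is $\R$-covered. Indeed, the topology is then the order topology. The order has no endpoints, and is complete by Lemma \ref{l.sup}. If $L<L'$, every leaf meeting the nonempty open set $L^\oplus\cap L'^\ominus$ lies strictly between them. So the order is dense and separable, hence isomorphic to $\R$.

\begin{lemma}\label{l.half}
Both complementary regions of any leaf contain arbitrarily large balls.
\end{lemma}

\begin{proof}
Consider first the lift of $\cW_\epsilon$, and put $r(L)=\sup_{x\in L^\oplus}d(x,L)$. This function is invariant under deck transformations and nonincreasing along positive transversals. By tautness any two points of $M$ are joined by a positive transversal, so $r$ is constant.

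Suppose that $r<\infty$. Choose $x_n\in L_n^\oplus$ and nearest points $y_n\in L_n$ with $d(x_n,y_n)\to r$. After translating, $x_n\to x$ and $y_n\to y$. Take leaves $L''<L'$ just below $y$. Then $L'<L_n$ for large $n$, so the closed ball $\overline B(x,r)$ lies in $\overline{L'^\oplus}\subset L''^\oplus$. This gives $r(L'')>r$, a contradiction. Negative regions are treated in the same way.

Finally, each leaf of $\wcs$ is the image of a lifted leaf of $\cW_\epsilon$ by a diffeomorphism moving points less than $\epsilon$. Two points far from these planes are separated by one exactly when they are separated by the other.
\end{proof}

\section{Good lifts and their fixed leaves}\label{s.lifts}

The two propositions of this section prove $(\star)$. We work with $\wcs$.

\subsection{Lifts that fix no leaf}

\begin{proposition}\label{p.good}
Let $g$ be a homeomorphism of $\mt$ that commutes with deck transformations and preserves $\wcs$ and its coorientation. Let $\Lambda$ be the union of the leaves fixed by $g$.
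\begin{enumerate}[label=\rm(\arabic*)]
\item Limits of fixed leaves are fixed, so $\Lambda$ is closed. It contains every periodic point of $g$.
\item If $\Lambda=\mt$, then $g$ fixes every leaf.
\item If $\Lambda=\emptyset$, then $\wcs$ is $\R$-covered and uniform, and $g$ acts on the leaf space as $t\mapsto t+1$ in a suitable coordinate.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $g$ moves points at most some distance $K$. By Lemma \ref{l.half} and \eqref{e.comp}, every leaf is comparable with its image. So a leaf $L$ that is not fixed is either \emph{ascending}, meaning $g^{-1}L<L<gL$, or \emph{descending}.

(1) If fixed leaves $L_n$ converge to $L$, they also converge to $gL$ and $g^{-1}L$. Unless $L$ is fixed, some $L_n$ then meets both $L^\oplus$ and $L^\ominus$, contrary to \ref{B1}. If $x$ is periodic, so is the highest leaf through $x$, which exists by Lemma \ref{l.sup}. A periodic leaf neither ascends nor descends.

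(2) Suppose, say, that $L<gL$. A fixed leaf through a point $y\in L^\oplus\cap gL^\ominus$ would also contain $g^{-1}y\in L^\ominus$. Hence $y\notin\Lambda$.

(3) Let $L$ be ascending. We claim that $\bigcup_n g^nL^\ominus=\mt$. If $x$ is not in this union, the leaves $g^nL$, $n\ge0$, all meet a fixed path from $L$ to $x$. They have a minimal upper bound $L_\infty$. Both $gL_\infty$ and $g^{-1}L_\infty$ are upper bounds too, so $L_\infty$ is fixed, a contradiction. Likewise $\bigcup_n g^nL^\oplus=\mt$.

Thus every orbit passes from $L^\ominus$ to $L^\oplus$ if $L$ ascends, and the other way if $L$ descends. By \eqref{e.comp}, leaves of the same type are comparable. Leaves of opposite types are not, as $L^\ominus\cap L'^\oplus$ and $L^\oplus\cap L'^\ominus$ are both nonempty. Since $\mt$ is connected, only one type occurs. So the leaf space is a line, on which $g$ acts without fixed points. Replacing $g$ by $g^{-1}$ if necessary, any two leaves satisfy $L\le L'\le g^mL$ for some $m$. Then $L$ meets every path from $x\in L'$ to $g^{-m}x$, and $L'$ meets every path from $y\in L$ to $g^my$. Their Hausdorff distance is at most $mK$.
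\end{proof}

By Theorem \ref{t.HPS}, part (3) applies to $g=z$ when $M$ is a circle bundle.

\subsection{Lifts that fix a leaf}

\begin{proposition}\label{p.all}
A good lift $\ft$ that fixes one leaf of $\wcs$ fixes all of them.
\end{proposition}

\begin{proof}
Otherwise $\emptyset\ne\Lambda\ne\mt$. Let $U$ be a component of $\mt\smallsetminus\Lambda$, let $G<\pi_1(M)$ be its stabilizer, and let $V=U/G\subset M$.

\smallskip\noindent\emph{Step 1: $U$ is contractible.}
Call a leaf a \emph{floor} if it is maximal among the fixed leaves with $U\subset L^\oplus$. Define \emph{ceilings} symmetrically. A point $x\in\partial U$ lies on a fixed leaf, say with $U\subset L^\oplus$. By Lemma \ref{l.sup} there is a highest such leaf $L$ through $x$; the condition $U\subset L^\oplus$ passes to the limit because it can be read in a box around $x$. Any $L'\ge L$ with $U\subset L'^\oplus$ contains $x$, so $L$ is a floor. Thus floors and ceilings cover $\partial U$.

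Distinct floors are incomparable, so the floors form a locally finite family of disjoint planes. The same holds for the ceilings. By van Kampen's theorem, cutting a simply connected $3$-manifold along such a family of properly embedded planes leaves simply connected pieces. Cut $\mt$ along the floors, and let $U_1$ be the piece containing $U$. For a ceiling $L$, the set $L\smallsetminus U_1$ is a union of stable leaves and so has no compact component. Hence the components of $L\cap U_1$ are planes. Cutting $U_1$ along all of these shows that $U$ is simply connected. A sphere in $U$ bounds a ball in $\mt$, which no fixed leaf can enter. So $\pi_2(U)=0$, and the open $3$-manifold $U$ is contractible.

\smallskip\noindent\emph{Step 2: a trapping region.}
Choose $\epsilon>0$ so that every point within $\epsilon$ of $\Lambda$ is joined to $\Lambda$ by an unstable arc of length at most $1$. Let $Q\subset M$ be the set of points at distance at least $\epsilon$ from $\pi(\Lambda)$. Since unstable arcs shrink in the past, every compact subset of $M\smallsetminus\pi(\Lambda)$ is mapped into $Q$ by all large iterates of $f$. Only finitely many components of $M\smallsetminus\pi(\Lambda)$ meet $Q$, so $V$ is periodic.

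Let $N\subset V$ be a compact connected submanifold containing $Q\cap V$, and take $k>0$ with $f^k(V)=V$ and $f^k(N)\subset N$. Let $\widetilde N\subset U$ be a component of $\pi^{-1}(N)$. Its stabilizer $G_0<G$ is finitely generated. Choose a deck transformation $\gamma$ such that $\phi=\gamma^{-1}\ft^k$ maps $\widetilde N$ into itself. Then $\gamma U=\ft^kU$, so $\gamma$ normalizes $G$. Also $\gamma^{-1}G_0\gamma\subset G_0$. For $g\in G$, a path in $U$ from $x\in\widetilde N$ to $gx$ is eventually mapped into $\widetilde N$ by $\phi$, so $\gamma^{-n}g\gamma^n\in G_0$ for large $n$. Therefore
\[
H=\langle G,\gamma\rangle=\langle G_0,\gamma\rangle
\]
is finitely generated. It preserves $\mathcal U=\bigcup_{j\in\ZZ}\ft^{kj}U$.

\smallskip\noindent\emph{Step 3: $\chi(H)=0$.}
By Scott's theorem \cite{Sco}, every cover of $M$ with finitely generated fundamental group has a compact irreducible core. So these groups have finite classifying complexes. If $H/G$ is infinite, then $H$ is an ascending HNN extension of $G_0$, and $\chi(H)=0$.

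If $H/G$ is finite, then $G$ is finitely generated, and we must show that $\chi(G)=0$. By Step 1 there are inverse homotopy equivalences $i\colon X\to V$ and $r\colon V\to X$, with $X$ a finite aspherical complex. Let $N'\subset V$ be a compact connected submanifold containing $N\cup i(X)$, with preimage $\widetilde N'\subset U$. Take $l>0$ such that $\ft^lU=U$, and so large that $f^l$ maps into $N'$ the track of $N'$ under a homotopy $\mathrm{id}\simeq ir$. Lift $i$, $r$ and this homotopy $G$-equivariantly.

The fixed set of an equivariant self-map of a $G$-cover of a finite complex projects to an open and closed part of the fixed set downstairs. Write $\ind$ for the fixed point index of that part. It is invariant under equivariant homotopy and satisfies $\ind(ab)=\ind(ba)$; see \cite{Jiang}. Since $\widetilde X$ is contractible, all its equivariant self-maps are equivariantly homotopic. Hence
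\[
\ind(\ft^l|_{\widetilde N'})=\ind(\ft^l\,\tilde\imath\,\tilde r|_{\widetilde N'})=\ind(\tilde r\,\ft^l\,\tilde\imath)=\ind(\mathrm{id}_{\widetilde X})=\chi(G).
\]
The left side vanishes by Proposition \ref{p.good}(1).

\smallskip\noindent\emph{Step 4: $H\cong\ZZ$, and its orbits in $\mt$ are quasigeodesics.}
The set $\mathcal U$ lies on one side of each fixed leaf $L$. If $M$ is hyperbolic, Lemma \ref{l.half} then shows that $H$ has infinite index. The core of $\mt/H$ is irreducible, with nonempty boundary and zero Euler characteristic, so it is bounded by tori. As $\pi_1(M)$ contains no $\ZZ^2$, the core is a solid torus.

If $M$ is a circle bundle, the leaves $z^jL$ are all fixed, and $\mathcal U$ lies between two consecutive ones. So $H\cap\langle z\rangle$ is trivial, and $H$ embeds in the fundamental group of the base. It is then free or a closed surface group of genus at least $2$, and $\chi(H)=0$ gives $H\cong\ZZ$. In the two cases, a generator translates along a geodesic of $\HH^3$ or of $\HH^2$, which proves the assertion.

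\smallskip\noindent\emph{Step 5: the contradiction.}
The set $\widetilde N$ is within bounded distance of an orbit of $H$. So a subset of $\widetilde N$ of diameter $D$ is covered by $O(1+D)$ unit balls. For an unstable arc $J\subset\widetilde N$, the arc $\phi^n(J)=\gamma^{-n}\ft^{kn}(J)\subset\widetilde N$ has diameter $O(n)$. By \ref{B3} its length is $O(n)$. But this length grows exponentially.
\end{proof}

\section{Dynamics in fixed leaves}\label{s.strip}

We use the classical existence of an axis \cite{Bar,Fen03}: if a homeomorphism $g$ preserves a foliation of the plane and fixes no leaf, there is a leaf $s$ such that $g(s)$ separates $s$ from $g^2(s)$.

\begin{proposition}\label{p.strip}
Let $g$ be a good lift of a positive iterate of $f$. Suppose that $g$ fixes every leaf of $\wcs$, and that $d(s,g(s))\ge\delta>0$ for every stable leaf $s$. Then there is $C$ such that every $L\in\wcs$ has the following properties.
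\begin{enumerate}[label=\rm(\arabic*)]
\item For all $x,y\in L$ and $n\ge0$, we have $d(g^nx,g^ny)\le C(1+d_L(x,y))$.
\item There is a stable leaf $s_0\subset L$ such that every rectifiable arc $I\subset L$ meeting at most one of the leaves $g^k(s_0)$, $k\in\ZZ$, has $\diam g^n(I)\le C$ for all large $n$.
\end{enumerate}
\end{proposition}

Here $d(s,g(s))$ is the infimum of the distances between points. The idea is that a path in a strip between iterates of $s_0$ can be replaced by a stable arc of comparable length, which $g$ then contracts.

\begin{proof}
\emph{Step 1: there is $K$ with $d_L(x,gx)\le K$ for all $L$ and all $x\in L$.}
Suppose that $d_{L_n}(x_n,gx_n)\to\infty$. After translating, $x_n\to x$ and $L_n\to L$. A path in $L$ from $x$ to $gx$ is approximated by paths of bounded length in $L_n$ that start at $x_n$ and end near $gx$. By \ref{B2} they end in the plaque of $gx_n$, a contradiction.

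\smallskip\noindent\emph{Step 2: strips and crosscuts.}
Choose a stable leaf $s_0\subset L$ such that each $s_k=g^k(s_0)$ separates $s_{k-1}$ from $s_{k+1}$. Then $s_k$ separates all earlier leaves from all later ones, and $d_L(s_j,s_k)\ge\delta|j-k|$. So the closed strips $[s_j,s_k]\cong\R\times[0,1]$ between these leaves exhaust $L$. Fix an integer $m>1+K/\delta$, and put
\[
B=[s_{-1},s_1],\qquad W=[s_{-m},s_m],\qquad A=2(m+1)K.
\]
Every $w\in B$ lies on a \emph{crosscut} $\alpha_w$, by which we mean a path in $W$ from $s_{-m}$ to $s_m$ of length at most $A$. To build it, join $w,gw,\dots,g^{m+1}w$ by paths of length at most $K$, and stop on first reaching $s_m$. This path cannot reach $s_{-m}$, because $\delta(m-1)>K$. Then do the same backwards.

\smallskip\noindent\emph{Step 3: replacing a path by a stable arc.}
Let $x,y\in B$ be joined by a path $\beta\subset W$. We claim that $\alpha_x$ and $\alpha_y$ either meet, or are joined by an arc $J\subset s_0$ with
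\begin{equation}\label{e.J}
\ell(J)\le C_1(1+\ell(\beta)),\qquad C_1=P(2A+1).
\end{equation}
Suppose that they are disjoint. Both meet $s_0$, so some arc $J\subset s_0$ joins them and has interior disjoint from both. By \ref{B3}, it suffices to show that $J$ stays within $2A$ of $\beta$.

If $w\in J$ is farther away, then $\alpha_w$ misses $\alpha_x\cup\beta\cup\alpha_y$. Among three disjoint crosscuts of a strip, one separates the other two. Here, however, each pair is joined in $W$ by a path avoiding the third: by $\beta$, or by one of the two parts into which $w$ divides $J$. This proves the claim.

\smallskip\noindent\emph{Step 4: contraction.}
For $x,y\in B$, let $D_n$ be the distance from $g^nx$ to $g^ny$ in the path metric of $g^n(W)$. Choose $q>0$ with $C_1\|Dg^q|_{E^s}\|\le\frac12$ everywhere. Step 3 applies with $s_n$ in place of $s_0$. It joins $g^nx$ to $g^ny$ in $g^n(W)$ by two paths of length at most $A$ and, if needed, a stable arc satisfying \eqref{e.J}. Applying $g^q$ gives
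\[
D_{n+q}\le\tfrac12(1+D_n)+2A\|Dg^q\|.
\]
Also $D_{n+1}\le\|Dg\|D_n$. Hence $D_n\le C_2(1+2^{-n/q}D_0)$, with $C_2$ independent of $L$ and $s_0$.

An arc $I$ that meets at most one of the $s_k$ lies in some $g^k(B)$. Therefore
\[
\diam g^n(I)\le C_2\bigl(1+2^{-n/q}\ell(I)\bigr)\qquad(n\ge0).
\]
This proves (2). For (1), cut a path from $x$ to $y$ into arcs of length at most $\delta/2$.
\end{proof}

\section{Double invariance}\label{s.double}

\begin{theorem}\label{t.double}
Let $f_0\colon M_0\to M_0$ be partially hyperbolic, and suppose that $f\colon M\to M$ is a lift of $f_0^k$, $k>0$, to a finite cover. If a good lift $\ft$ fixes every leaf of $\wcs$ and $\wcu$, then $f_0$ is dynamically coherent and $f_0^k$ is a discretized Anosov flow.
\end{theorem}

We recognize discretized Anosov flows by a criterion which goes back to Bonatti and Wilkinson \cite{BW}.

\begin{theorem}[{\cite[Propositions 3.1, 3.3 and Theorem B(1)]{Mar}}]\label{t.crit}
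Let $g$ be partially hyperbolic, with an invariant foliation tangent to $E^c$. If each $x$ is joined to $g(x)$ by an arc of uniformly bounded length in a leaf of this foliation, then $g$ is a discretized Anosov flow.
\end{theorem}

\subsection{Leaves that cannot merge}
Call a branching foliation of $\mt$ tangent to $E^{cs}$ \emph{forward bounded} if there is $C$ such that $d(\ft^nx,\ft^ny)\le C$ for all $n\ge0$, whenever $x$ and $y$ are joined by a path of length at most $1$ in a leaf.

\begin{lemma}\label{l.unique}
A forward bounded branching foliation is a true foliation, and there is at most one such foliation.
\end{lemma}

\begin{proof}
Let $\cW,\cW'$ be forward bounded, possibly equal, and let $L\in\cW$ meet $L'\in\cW'$. We show that $L=L'$. This suffices, since a branching foliation with disjoint leaves is a foliation \cite[Proposition 1.6 and Remark 1.10]{BW}.

If $L\ne L'$, there is $x\in L\cap L'$ near which the two leaves do not coincide. In a small box around $x$, take a nontrivial unstable arc $J$ from $y\in L$ to $y'\in L'$. Let $\sigma$ be a short path going from $y$ to $x$ in $L$, and then to $y'$ in $L'$. A plaque of $\cW$ through any interior point of $J$ separates $y$ from $y'$ in the box, so it meets $\sigma$. Hence $\ft^n(J)$ stays within $2C$ of $\ft^n(x)$ for all $n\ge0$. Its length tends to infinity, contradicting \ref{B3}.
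\end{proof}

\subsection{Proof of Theorem \ref{t.double}}
Use a metric lifted from $M_0$. If $x$ lies on a stable leaf $s$ and a center unstable leaf $F$, then $\ft(F)=F$ and \ref{B1} give
\begin{equation}\label{e.once}
F\cap\ft(s)=\{\ft(x)\}.
\end{equation}
So a fixed stable leaf would be fixed pointwise, which is absurd. Thus $\ft$ has no fixed point, and by compactness of $M$ it moves every point at least some $\eta>0$. If $\ft(s)$ passed very close to $x$, it would meet $F$ at distance less than $\eta$ from $x$, contrary to \eqref{e.once}. Therefore Proposition \ref{p.strip} applies to $\ft$ and $\wcs$. Symmetrically, it applies to $\ft^{-1}$ and $\wcu$. Let $C$ serve for both.

\smallskip\noindent\emph{Dynamical coherence.}
By Proposition \ref{p.strip}(1), $\wcs$ is forward bounded, hence a foliation. Let $\psi$ be any lift of $f_0$ to $\mt$. The maps $\ft^n\psi$ and $\psi\ft^n$ lift the same map of $M_0$, so they differ by an isometry. Since $\psi$ is bi-Lipschitz, $\psi(\wcs)$ is forward bounded too, and Lemma \ref{l.unique} gives $\psi(\wcs)=\wcs$. Every deck transformation over $M_0$ has the form $\psi_1\psi_2^{-1}$ for two such lifts. So $\wcs$ descends to an $f_0$-invariant foliation of $M_0$, and likewise $\wcu$.

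\smallskip\noindent\emph{Center leaves are fixed.}
Let $c$ be a component of $L\cap F$, with $L\in\wcs$ and $F\in\wcu$. Take $s_0\subset L$ from Proposition \ref{p.strip}(2), and put $s_j=\ft^j(s_0)$. Suppose that $c$ meets at most one $s_j$. For any compact arc $I\subset c$ and large $n$, the center arc $\ft^n(I)$ has diameter at most $C$, hence length at most $P(C)$. Proposition \ref{p.strip}(1) for $\ft^{-1}$ in $F$ now gives $\diam I\le C(1+P(C))$. This is impossible, as $c$ is unbounded.

So $c$ meets two consecutive leaves $s_j$ and $s_{j+1}$, at points $x$ and $y$. By \eqref{e.once}, $y=\ft(x)$. The components $c$ and $\ft(c)$ of $L\cap F$ then meet, so they are equal.

\smallskip\noindent\emph{Conclusion.}
For $x'$ near $x$, the center leaf of $x'$ follows that of $x$ into a small box around $\ft(x)$. It meets this box in a single arc, which must contain $\ft(x')$. So the length of the center arc from $x$ to $\ft(x)$ is locally bounded. It is invariant under $\pi_1(M)$, hence bounded. Theorem \ref{t.crit} applies to $f_0^k$. \qed

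\section{Translations and endpoints at infinity}\label{s.ends}

Suppose that $g$ translates one of the two leaf spaces by $t\mapsto t+1$, as in Proposition \ref{p.good}(3). For each $x\in\mt$, let $h(x)$ be the coordinate of some leaf through $x$. The leaves meeting a compact set have bounded coordinates. Deck transformations act by increasing maps that commute with $t\mapsto t+1$, so they change differences of coordinates by less than $1$. Hence any two leaves meeting a common unit ball have boundedly close coordinates, and for some $C$,
\begin{equation}\label{e.h}
|h(x)-h(y)|\le C(1+d(x,y)),\qquad |h(g^nx)-h(x)-n|\le C .
\end{equation}

Let $p\colon\mt\to\HH$ be the identification with $\HH=\HH^3$ if $M$ is hyperbolic, and the lifted bundle projection to $\HH=\HH^2$ if $M$ is a circle bundle.

\begin{definition}
A \emph{height} for a good lift $\ft$ is a function $h\colon\mt\to\R$ such that, for some $C$, all $x,y\in\mt$ and all $n\in\ZZ$,
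\[
|h(x)-h(y)|\le C(1+d(px,py)),\qquad |h(\ft^nx)-h(x)-n|\le C.
\]
\end{definition}

Given a height, the sequences $n\mapsto p(\ft^nx)$ are quasigeodesics with uniform constants. By the Morse lemma, each is at uniformly bounded Hausdorff distance from a geodesic. Call its backward and forward endpoints $e^-(x)$ and $e^+(x)$. The maps $e^\pm\colon\mt\to\partial\HH$ are $\ft$-invariant and $\pi_1(M)$-equivariant. They are continuous, because the orbits of nearby points stay close for a long time.

\begin{lemma}\label{l.zip}
If $\ft$ has a height, the sets $Z^\pm=e^\pm(\mt)$ are path-connected, dense in $\partial\HH$, and disjoint. Consequently $M$ is hyperbolic, and neither set contains a Jordan curve.
\end{lemma}

\begin{proof}
They are path-connected by continuity, and dense because $\pi_1(M)$ acts minimally on $\partial\HH$. If $e^+(x)=e^-(y)$, the forward orbit of $x$ and the backward orbit of $y$ project to sets at finite Hausdorff distance. This is impossible, since $h$ tends to $+\infty$ on the first and to $-\infty$ on the second.

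The circle has no two disjoint dense connected subsets. In the sphere, a Jordan curve in one of the sets would disconnect the other.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s.A}

Let $f_0$ be partially hyperbolic and homotopic to the identity on a closed Seifert manifold $M_0$. Under a good lift, an unstable arc grows exponentially in length and at most linearly in diameter. The volume of the unit neighborhood of an unstable arc is at least a constant times its length (\cite{BI}; see \cite[Proposition 2.1]{HPS}). So $\pi_1(M_0)$ has exponential growth, and the base orbifold is hyperbolic. After lifting the homotopy to a suitable finite cover and taking an iterate, we obtain a map $f$ of a circle bundle $M$ as in the Convention.

By Theorem \ref{t.HPS} and Proposition \ref{p.good}(3), both leaf spaces are lines on which $z$ acts as $t\mapsto t+1$. Let $h^{cs}$ and $h^{cu}$ be the corresponding functions, which satisfy \eqref{e.h} with $g=z$. A good lift $\ft$ commutes with $z$, so it has translation numbers $a$ and $b$ on the two lines.

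We claim that $a=b$. If not, put $h=(h^{cs}-h^{cu})/(a-b)$. Then $h(\ft^nx)-h(x)-n$ and $h(z^nx)-h(x)$ are uniformly bounded. For any $x$ and $y$, some $z^ny$ is at distance $O(1+d(px,py))$ from $x$. So $h$ is a height, contradicting Lemma \ref{l.zip}.

Next, $a$ is rational. Otherwise $\ft$ induces a uniquely ergodic homeomorphism of the circle $\R/\langle z\rangle$. The group $\pi_1(M)$ commutes with it, and so preserves its invariant measure. Translation number is then a homomorphism $\pi_1(M)\to\R$ sending $z$ to $1$. But the Euler number is nonzero, so a nontrivial power of $z$ is a product of commutators.

Write $a=b=j/q$ with $q>0$. The good lift $z^{-j}\ft^q$ of $f^q$ has translation number zero on both lines, so it fixes a leaf of each branching foliation. By Proposition \ref{p.all} it fixes all leaves, and Theorem \ref{t.double} completes the proof. \qed

\section{Translations in hyperbolic manifolds}\label{s.B}

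Now let $M$ be hyperbolic. If $\ft$ translates either leaf space, \eqref{e.h} provides a height $h$, and hence maps $e^\pm$. Two points of an unstable leaf are asymptotic in the past. So on each unstable leaf $u$ the function $h$ has uniformly bounded oscillation, and $e^-$ takes a single value $e^-(u)$. Similarly, $h$ has uniformly bounded oscillation on stable leaves.

\subsection{The mixed case}

\begin{proposition}\label{p.mixed}
A good lift cannot fix every leaf of $\wcs$ while translating the leaf space of $\wcu$.
\end{proposition}

\begin{proof}
Suppose that $\ft$ does. For large $n$, the heights on a stable leaf $s$ and on $\ft^n(s)$ are far apart, uniformly in $s$. So Proposition \ref{p.strip}(1) applies to $\ft^n$, and shows that $e^+$ is constant on each center stable leaf.

Let $y_n$ tend to infinity in an unstable leaf $u$. Then
\begin{equation}\label{e.limit}
e^+(y_n)\to e^-(u).
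\end{equation}
Otherwise, along a subsequence, the geodesics from $e^-(u)$ to $e^+(y_n)$ meet a fixed compact set, so some iterates $\ft^{k_n}(y_n)$ form a bounded sequence. Since $h(y_n)$ is bounded, so is $k_n$, and therefore so is $y_n$. This is a contradiction.

For compact $Y\subset\mt$, the compact set $e^+(Y)\subset Z^+$ misses $e^-(u)\in Z^-$. So \eqref{e.limit} implies:
\begin{itemize}
\item[$(\dagger)$] the points of $u$ that lie on a center stable leaf meeting $Y$ form a bounded set.
\end{itemize}

We deduce that every unstable leaf meets every $L\in\wcs$. The union $\Omega$ of the unstable leaves meeting $L$ is open and nonempty. Suppose that $x\in\partial\Omega$. Its unstable leaf $u$ misses $L$, say $u\subset L^\ominus$. Let $Y$ be a path from $x$ to $L$. Take any $y\in u$ beyond $x$ in the positive direction, and a center stable leaf $L_y$ through $y$. The unstable leaf of a point of $\Omega$ close to $x$ crosses $L_y$ near $y$, and reaches $L$ only later. So $L$ meets $L_y^\oplus$, and hence lies in its closure. As $x\in L_y^\ominus$, the leaf $L_y$ meets $Y$. This contradicts $(\dagger)$, so $\Omega=\mt$.

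Now let $u,u'$ be any two unstable leaves. Let $y_n\to\infty$ in $u$, and choose $y_n'\in u'$ on a center stable leaf through $y_n$. By $(\dagger)$, $y_n'\to\infty$. Since $e^+(y_n)=e^+(y_n')$, we get $e^-(u)=e^-(u')$ from \eqref{e.limit}. Thus $Z^-$ is a point, although it is dense.
\end{proof}

\subsection{True foliations are not translated}

\begin{proposition}\label{p.true}
If $\wcs$ is a true foliation, no good lift translates its leaf space.
\end{proposition}

\begin{proof}
Suppose that $\ft$ does. The projection $h\colon\mt\to\R$ to the leaf space is now a \emph{continuous} height, with $h\circ\ft=h+1$. Deck transformations send intervals of length $1$ in $\R$ to intervals of length $1$.

We first find a point $\xi$ that belongs to $e^-(L)$ for every leaf $L$. Let $Y$ be a closed ball with $h(Y)\supset[0,1]$. The set $T=e^-(Y)$ is compact and path-connected, and is not the whole sphere. Choose a deck transformation whose two fixed points at infinity lie outside $T$. A high power $\gamma$ of it satisfies $\gamma T\cap T=\emptyset$.

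Each leaf $L$ has an $\ft$-iterate that meets $Y$ and one that meets $\gamma Y$. So $e^-(L)$ meets both $T$ and $\gamma T$. It therefore contains a path that starts at a point $\xi_L\in T$, never returns to $T$, and ends in $\gamma T$. If $\xi_L\ne\xi_{L'}$, these two points are joined by an arc in $T$, and also by an arc in $Z^-$ meeting $T$ only at its ends. The arcs form a Jordan curve, contrary to Lemma \ref{l.zip}. So $\xi=\xi_L$ does not depend on $L$.

In each leaf choose a point with $e^-=\xi$, and a compact unstable arc centered there. The image of this arc under $h$ is a neighborhood of the coordinate of the leaf. Finitely many such arcs $J_1,\dots,J_m$, centered at $x_1,\dots,x_m$, therefore have images covering $[0,1]$. The backward orbits of the $x_i$ are at finite Hausdorff distance from each other. Comparing heights shows that $d(\ft^{-n}x_i,\ft^{-n}x_1)$ is bounded for $n\ge0$.

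Hence there are deck transformations $\gamma_n$ such that all the arcs $\gamma_n\ft^{-n}(J_i)$ lie in one compact set. Their lengths tend to zero. By uniform continuity, so do the lengths of their images under $h$. But these $m$ images cover $\gamma_n[-n,1-n]$, an interval of length $1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $f_0$ be partially hyperbolic on a closed hyperbolic $3$-manifold. By Mostow rigidity an iterate is homotopic to the identity, so a lift $f$ of a further iterate to a finite cover satisfies the Convention. If $f_0$ is dynamically coherent, take $\wcs$ and $\wcu$ to be the lifts of its invariant foliations. Let $\ft$ be a good lift of $f$.

By $(\star)$ and Proposition \ref{p.mixed}, applied to $f$ and $f^{-1}$, there are two cases. If $\ft$ fixes all leaves of both branching foliations, Theorem \ref{t.double} gives (i). Otherwise both are $\R$-covered and uniform, and $\ft$ translates both leaf spaces. By Proposition \ref{p.true} and our choice of foliations, $f_0$ is then not dynamically coherent. This is (ii). \qed

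\end{document}
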